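\documentclass[a4paper,10pt]{article}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\1}{\mathbf{1}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}

\begin{document}

\title{Haldane's formula in Cannings models:\\ A short proof for the whole range of moderate selection}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Boenkost, Gonz\'alez Casanova, Pokalyuk and Wakolbinger proved that in Cannings models with Dirichlet-type weights, a single mutant with a moderately strong advantage $s_N$ fixes with probability $\pi_N\sim 2s_N/\rho^2$, where $\rho^2$ is the limiting offspring variance. We give a short, elementary and self-contained proof. It consists of two inequalities for $\pi_N$ that hold at every population size $N$. They come from testing the equilibrium of the ancestral selection process against the identity function and against the harmonic numbers. The proof needs a second moment in place of an exponential moment, and it applies whenever $N^{-1}\ll s_N\ll 1$, which includes the conjectured case $s_N\sim N^{-1/2}$.
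\end{abstract}

\section{Introduction}\label{SecIntro}

How likely is it that the descendants of one beneficial mutant take over a large population? The classical answer is Haldane's formula \cite{Haldane}; its history is surveyed in \cite{PW}. For a population of size $N$ with offspring variance close to $\rho^2$, and a mutant with a small advantage $s_N$, the formula predicts the fixation probability
\begin{equation}\label{Haldane}
\pi_N\sim\frac{2s_N}{\rho^2}\qquad\text{as }N\to\infty.
\end{equation}
The right-hand side is the asymptotic survival probability of a slightly supercritical branching process. One expects \eqref{Haldane} under \emph{moderate selection}, the standard example being $s_N\sim N^{-b}$ with $0<b<1$.

For a model from experimental evolution, \eqref{Haldane} was proved in \cite{GKWY} when $b<1/2$. Boenkost, Gonz\'alez Casanova, Pokalyuk and Wakolbinger then treated Cannings models with a paintbox representation in two papers. In \cite{Weak} they expressed $\pi_N$ through the equilibrium mean of a dual Markov chain, the \emph{Cannings ancestral selection process}. They obtained \eqref{Haldane} for $b>1/2$ from coupling and concentration estimates for this chain. In \cite{Strong} they proved \eqref{Haldane} for $b<1/2$ and Dirichlet-type weights with an exponential moment. That proof follows the mutant through three phases of growth. It uses couplings with two Galton--Watson processes, large deviation and hitting time estimates, a variance computation, and a central limit theorem from \cite{Weak}. Both papers leave $b=1/2$ as a conjecture.

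The purpose of this note is to give a simpler proof of the main theorem of \cite{Strong}. We start from the duality formula of \cite{Weak}, which we reprove in a few lines. We then use only that in equilibrium the mean of a test function does not change in one step. Birkner, Boenkost, Dahmer and Pokalyuk \cite{BBDP} followed this strategy for a continuous-time model with Beta-coalescent genealogies; see \cite{GZ} for the general method. They used a linear function for the upper bound, as we do, and a combination of two fractional powers for the lower bound.

What we add is the choice of the harmonic numbers as the second test function, together with an occupancy inequality for them (Lemma~\ref{LemCoal}). With this choice there are no remainder terms to control, and the exponent $1/2$ plays no role.

\section{Cannings models with selection}\label{SecModel}

We work with the model of \cite{Weak,Strong}, and write $[N]=\{1,\dots,N\}$.

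\subsection{Paintbox and selection}

A \emph{paintbox} is an exchangeable random vector $\mathscr W=(W_1,\dots,W_N)$ with non-negative entries of sum $1$. Each generation $g\ge0$ consists of $N$ individuals, labelled by $[N]$, and has its own independent copy $\mathscr W^{(g)}$ of $\mathscr W$. An individual is either \emph{beneficial} or \emph{wildtype}. Fix $s\in(0,1)$. Individual $i$ of generation $g$ has reproductive weight $W_i^{(g)}$ if it is beneficial, and $(1-s)W_i^{(g)}$ if it is wildtype. Given these weights, the members of generation $g+1$ pick their parents independently, with probabilities proportional to the weights, and take on their parents' types.

\subsection{The frequency process}

Let $C_g\subseteq[N]$ be the set of wildtype individuals in generation $g$, and put $M_g=\sum_{i\in C_g}W_i^{(g)}$. Given $C_g$ and $\mathscr W^{(g)}$, the members of generation $g+1$ are wildtype independently with probability $G(M_g)$, where
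\begin{equation}\label{defG}
G(q)=\frac{(1-s)q}{1-sq}=\sum_{k\ge1}(1-s)s^{k-1}q^k,\qquad 0\le q\le 1.
\end{equation}
Note that $G$ is the generating function of the geometric distribution on $\{1,2,\dots\}$ with mean $1/(1-s)$.

The number $X_g=N-|C_g|$ of beneficial individuals is a Markov chain with absorbing states $0$ and $N$. From any state it jumps into $\{0,N\}$ with probability at least $2^{-N}$, so its absorption time $\tau$ is a.s.\ finite. The fixation probability of a single mutant is
\[
\pi_N=\PP(X_\tau=N\mid X_0=1).
\]

\section{Main result}\label{SecMain}

\begin{definition}[Dirichlet-type weights, \cite{Strong}]
Let $Y,Y_1,Y_2,\dots$ be i.i.d.\ and strictly positive. The associated paintboxes \emph{of Dirichlet type} are
\begin{equation}\label{Dir}
W_i=\frac{Y_i}{Y_1+\dots+Y_N},\qquad i\in[N].
\end{equation}
\end{definition}

\begin{thm}[Haldane's formula]\label{Thm}
Let the weights be given by \eqref{Dir} with $\E[Y^2]<\infty$, and put $\rho^2=\E[Y^2]/\E[Y]^2$. If $s=s_N$ satisfies $s_N\to0$ and $Ns_N\to\infty$, then
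\[
\pi_N\sim\frac{2s_N}{\rho^2}\qquad\text{as }N\to\infty.
\]
\end{thm}

Theorem 1 of \cite{Strong} is the special case in which $\E[e^{hY}]<\infty$ and $N^{-1/2+\eta}\le s_N\le N^{-\eta}$ for some $h,\eta>0$.

Here is the plan of the proof. The quantity $N\pi_N$ is the equilibrium mean of a chain that alternates between a branching step and a coalescence step. In equilibrium, the expected gain of any function in the first step equals its expected loss in the second. For the identity function, this balance and Jensen's inequality bound $\pi_N$ from above. For the harmonic numbers, the gain is exactly $-\log(1-s)$ in every state, while the loss is at most linear in the number of lines. This bounds $\pi_N$ from below. Both bounds hold for every paintbox, and depend on it only through the law of
\[
\xi_N:=NW_1.
\]

\begin{remark}
\begin{itemize}
\item[a)] Without selection, the offspring number of an individual has variance $(1-1/N)\E[\xi_N^2]$. By Lemma~\ref{LemMoment} this tends to $\rho^2$.
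\item[b)] Theorem~\ref{Thm} contains the case $b=1/2$ conjectured in \cite{Weak,Strong}. It also answers the question in \cite[Section 3]{Strong} whether a finite fourth moment of $Y$ is enough.
\end{itemize}
\end{remark}

\section{Auxiliary results}\label{SecAux}

In Sections~\ref{SecDual} and~\ref{SecHarm}, the population size $N$, the parameter $s\in(0,1)$ and the paintbox are arbitrary and fixed.

\subsection{The ancestral selection process}\label{SecDual}

The Cannings ancestral selection process of \cite{Weak}, which builds on \cite{KN,GS}, is the Markov chain on $[N]$ that moves from a state $a$ as follows.
\begin{itemize}
\item \emph{Branching.} Let $H$ be a sum of $a$ independent geometric variables with generating function $G$.
\item \emph{Coalescence.} Independently of $H$, draw a paintbox $\mathscr W$ and throw balls into $N$ boxes. Given $\mathscr W$, the balls are independent, and each lands in box $i$ with probability $W_i$. Let $O_n$ be the set of boxes hit by the first $n$ balls, and let $D_n=|O_n|$. The new state is $D_H$.
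\end{itemize}
Since the state space is finite, there is a stationary distribution. Let $A$ have this distribution. The next lemma is \cite[Corollary 3.3]{Weak}; we give a direct proof.

\begin{lemma}[Duality]\label{LemDual}
$\pi_N=\E[A]/N$.
\end{lemma}

\begin{proof}
Give the initial mutant a uniformly random label, which does not affect $\pi_N$. Then for every $g$ the law of $C_g$ is invariant under permutations of $[N]$. Let $u_g(a)$ be the probability that $C_g$ contains a given set of size $a\in[N]$.

Perform one step of the chain from $a$ with the paintbox $\mathscr W^{(g)}$, independently of $C_g$. Given $C_g$ and $\mathscr W^{(g)}$, each ball lands in $C_g$ with probability $M_g$. Hence
\[
u_{g+1}(a)=\E\big[G(M_g)^a\big]=\E\big[M_g^H\big]=\PP(O_H\subseteq C_g)=\E[u_g(D_H)].
\]
By stationarity, $\E[u_g(A)]$ therefore does not depend on $g$. The claim follows because $u_0(a)=1-a/N$ and $\lim_{g\to\infty}u_g(a)=1-\pi_N$ for all $a\in[N]$.
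\end{proof}

From now on $H$ denotes the outcome of the branching step started from $A$. Thus
\begin{equation}\label{stat}
D_H\overset{d}{=}A,\qquad \E[H]=\frac{\E[A]}{1-s}=\frac{N\pi_N}{1-s}.
\end{equation}

\subsection{Harmonic numbers under branching and coalescence}\label{SecHarm}

For integers $n\ge1$ put
\[
L(n)=\sum_{j=1}^{n-1}\frac1j=\int_0^1\frac{q-q^n}{q(1-q)}\,dq .
\]

\begin{lemma}[Gain by branching]\label{LemBranch}
$\E[L(H)]=\E[L(A)]-\log(1-s)$.
\end{lemma}

\begin{proof}
Given $A=a$, the generating function of $H$ is $G^a$, so
\[
\E[L(H)\mid A=a]=\int_0^1\frac{q-G(q)}{q(1-q)}\,dq+\int_0^1\frac{G(q)-G(q)^a}{q(1-q)}\,dq .
\]
The first integrand equals $s/(1-sq)$, and its integral is $-\log(1-s)$. In the second integral substitute $z=G(q)$. Since $\frac{z}{1-z}=(1-s)\frac{q}{1-q}$, we have $\frac{dz}{z(1-z)}=\frac{dq}{q(1-q)}$. So the second integral equals $L(a)$.
\end{proof}

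\begin{lemma}[Loss by coalescence]\label{LemCoal}
For every $n\ge1$,
\[
L(n)-\E[L(D_n)]\le\frac n2\,\E\Big[\sum_{i=1}^NW_i^2\Big]=\frac{n\,\E[\xi_N^2]}{2N}.
\]
\end{lemma}

\begin{proof}
The equality holds by exchangeability. For the inequality we condition on $\mathscr W=(w_1,\dots,w_N)$, and write $c=\sum_iw_i^2$ and $w(O)=\sum_{i\in O}w_i$.

\emph{Part 1.} We show that the average weight of the occupied boxes has mean at most $c$:
\begin{equation}\label{avg}
\E\Big[\frac{w(O_j)}{D_j}\Big]\le c,\qquad j\ge1.
\end{equation}
The argument is the symmetrisation familiar from Chebyshev's sum inequality. Let $K_i$ count how many of the first $j$ balls land in box $i$. Take two boxes $i,k$ with $w_i\ge w_k$, and consider the outcomes of the $j$ throws in which both are occupied. Swapping the contents of the two boxes is an involution on these outcomes. It preserves $D_j$ and changes the sign of $K_i-K_k$. An outcome with $K_i>K_k$ is at least as likely as its image, because $w_i^{K_i}w_k^{K_k}\ge w_i^{K_k}w_k^{K_i}$. Therefore
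\[
\E\Big[\frac{(w_i-w_k)(K_i-K_k)}{D_j}\,\1_{\{i,k\in O_j\}}\Big]\ge0 .
\]
The left-hand side is symmetric in $i$ and $k$. Summing over all $i,k\in[N]$, and using $\sum_iK_i=j$ and $\E[K_i]=jw_i$, we get
\[
0\le 2\,\E\Big[\sum_iw_iK_i-j\,\frac{w(O_j)}{D_j}\Big]=2j\Big(c-\E\Big[\frac{w(O_j)}{D_j}\Big]\Big),
\]
which is \eqref{avg}.

\emph{Part 2.} The case $n=1$ is trivial, so let $n\ge2$. Put $Z_j=D_j+n-j$, so that $Z_1=n$ and $Z_n=D_n$. Let $1\le j\le n-1$. Given the first $j$ throws, we have $Z_{j+1}=Z_j-1$ with probability $w(O_j)$, and $Z_{j+1}=Z_j$ otherwise. Hence
\[
\E[L(Z_j)-L(Z_{j+1})]=\E\Big[\frac{w(O_j)}{Z_j-1}\Big]
=\E\Big[\frac{w(O_j)}{D_j}\cdot\frac{D_j}{D_j+(n-1-j)}\Big]\le c\,\frac{j}{n-1},
\]
by $D_j\le j$ and \eqref{avg}. Summing over $j$ gives $L(n)-\E[L(D_n)]\le cn/2$.
\end{proof}

\subsection{An estimate on the paintbox}

The following lemma is all we need to know about Dirichlet-type weights. The statement on the second moment and its proof are those of \cite[Theorem 1(i)]{HM}.

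\begin{lemma}[Second moment of the weights]\label{LemMoment}
Assume \eqref{Dir} with $\E[Y]=1$ and $\rho^2=\E[Y^2]<\infty$. Then $\xi_N\to Y_1$ a.s.\ and $\E[\xi_N^2]\to\rho^2$.
\end{lemma}

\begin{proof}
Let $S_N=Y_1+\dots+Y_N$. By the law of large numbers $\xi_N=NY_1/S_N\to Y_1$ a.s., so $\liminf\E[\xi_N^2]\ge\rho^2$ by Fatou's lemma. Fix $\alpha\in(0,1)$. The function $t\mapsto\E[e^{t(\alpha-Y)}]$ equals $1$ at $t=0$ and has right derivative $\alpha-1<0$ there. So it takes a value $\gamma<1$ at some $t>0$, and Markov's inequality gives $\PP(S_N\le\alpha N)\le\gamma^N$. Since $\xi_N\le N$,
\[
\E[\xi_N^2]\le\rho^2/\alpha^2+N^2\gamma^N .
\]
Let $N\to\infty$ and then $\alpha\uparrow1$.
\end{proof}

\section{Proof of the main result}\label{SecProof}

We first deduce Theorem~\ref{Thm} from Propositions~\ref{PropLower} and~\ref{PropUpper} below. In terms of the non-decreasing function
\[
\Phi_N(x)=\E\Big[\frac{x\,\xi_N^2}{1+x\,\xi_N}\Big],\qquad x\ge0,
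\]
they state that
\begin{equation}\label{both}
\pi_N\ge\frac{2s(1-s)}{\E[\xi_N^2]}\qquad\text{and}\qquad\Phi_N\Big(\pi_N-\frac1N\Big)\le2s .
\end{equation}
Note that $\pi_N\ge1/N$ by Lemma~\ref{LemDual}.

\begin{proof}[Proof of Theorem~\ref{Thm}]
Rescaling $Y$ does not change the weights, so assume $\E[Y]=1$. The first inequality in \eqref{both} and Lemma~\ref{LemMoment} give $\liminf\pi_N/s_N\ge2/\rho^2$.

Now fix $\theta>2/\rho^2$. Since $\xi_N\to Y_1$ a.s.\ and $s_N\to0$, Fatou's lemma gives
\begin{equation}\label{Fatou}
\liminf_{N\to\infty}\frac{\Phi_N(\theta s_N)}{s_N}\ge\theta\rho^2>2 .
\end{equation}
As $\Phi_N$ is non-decreasing, the second inequality in \eqref{both} forces $\pi_N-1/N<\theta s_N$ for large $N$. Because $Ns_N\to\infty$, we get $\limsup\pi_N/s_N\le\theta$. Let $\theta\downarrow2/\rho^2$.
\end{proof}

\subsection{The lower bound}

\begin{proposition}\label{PropLower}
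For every $N$, every $s\in(0,1)$ and every paintbox, $\pi_N\ge2s(1-s)/\E[\xi_N^2]$.
\end{proposition}

\begin{proof}
Combine Lemma~\ref{LemBranch}, relation \eqref{stat} and Lemma~\ref{LemCoal}, the last applied conditionally on $H$:
\[
s\le-\log(1-s)=\E[L(H)-L(D_H)]\le\frac{\E[H]\,\E[\xi_N^2]}{2N}=\frac{\pi_N\,\E[\xi_N^2]}{2(1-s)} .\qedhere
\]
\end{proof}

\subsection{The upper bound}

\begin{proposition}\label{PropUpper}
For every $N$, every $s\in(0,1)$ and every paintbox, $\Phi_N(\pi_N-1/N)\le2s$.
\end{proposition}

\begin{proof}
Put $m=\E[H]$ and $r=m-1>0$. Given $H$ and $\mathscr W$, box $i$ stays empty with probability $(1-W_i)^H$. This is convex in $H$, and $H$ is independent of $\mathscr W$. So \eqref{stat} and Jensen's inequality give
\begin{equation}\label{Jensen}
(1-s)m=\E[D_H]=N\,\E\big[1-(1-W_1)^H\big]\le N\,\E\big[1-(1-W_1)^m\big].
\end{equation}
For $0\le t\le w\le1$ we have $(1-t)^r\le e^{-rt}\le\frac1{1+rt}\le1-\frac{rt}{1+rw}$, and hence
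\[
1-(1-w)^m=m\int_0^w(1-t)^r\,dt\le m\Big(w-\frac{rw^2}{2(1+rw)}\Big).
\]
Insert this into \eqref{Jensen}, divide by $m$ and use $N\E[W_1]=1$. The result is
\[
2s\ge N\,\E\Big[\frac{rW_1^2}{1+rW_1}\Big]=\Phi_N\Big(\frac rN\Big).
\]
Finally, $r/N\ge\pi_N-1/N$ by \eqref{stat}.
\end{proof}

\section{Discussion}

The authors of \cite{Strong} report that the fluctuations of $A$ were too large for the backward approach of \cite{Weak} to succeed when $b<1/2$. The proof above never estimates these fluctuations. In the upper bound, Jensen's inequality disposes of them. In the lower bound they do not appear, because the gain is constant and the bound on the loss is linear.

Two familiar examples explain the choice of $L$. A Yule process jumps from $n$ to $n+1$ at a rate proportional to $n$, and $L(n+1)-L(n)=1/n$, so $L$ has constant drift. Kingman's coalescent jumps from $n\ge2$ to $n-1$ at rate $\binom n2$, so $L$ has drift $-n/2$. Lemma~\ref{LemCoal} says that no paintbox loses more than this per unit of pair coalescence probability. The closely related logarithm of the number of blocks is an established test function for coalescents; see for instance \cite{Limic}, where its drift is computed up to a bounded error. We do not know of an earlier statement of Lemma~\ref{LemCoal}.

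Since \eqref{both} holds for all paintboxes, the Dirichlet form of the weights is inessential. Suppose only that $(\xi_N^2)$ is uniformly integrable and $\E[\xi_N^2]\to\rho^2$. Then
\[
0\le\E[\xi_N^2]-\frac{\Phi_N(x)}{x}\le\E\big[\xi_N^2\min(1,x\xi_N)\big]\longrightarrow0\qquad\text{as }x\downarrow0,
\]
uniformly in $N$. So \eqref{Fatou} still holds, and \eqref{Haldane} follows whenever $N^{-1}\ll s_N\ll1$. This also recovers Haldane's formula in the setting of \cite{Weak}, whose hypotheses include $\E[\xi_N^2]\to\rho^2$ and $\sup_N\E[\xi_N^3]<\infty$.

Unlike the forward analysis in \cite{Strong}, our argument says nothing about the path that the mutant takes to fixation. Nor does it determine the asymptotics of $\pi_N$ when $\E[Y^2]=\infty$. For a related model with infinite offspring variance, where the asymptotics is different, see \cite{BBDP}.

\end{document}
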